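\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Stab}{Stab}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\F{{\mathcal F}}
\def\RR{{\mathbb R}}
\def\tPoi{\widetilde{\mathcal P}_+^\uparrow}
\def\tLor{\widetilde{\mathcal L}_+^\uparrow}
\def\eps{\varepsilon}
\def\bx{{\mathbf x}}
\def\bp{{\mathbf p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Why Infinite Spin Particles\\ Do Not Fit in a Double Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo, Morinelli and Rehren proved that an infinite spin representation of the Poincar\'e group has no non-zero vector localized in a double cone. We give a short proof of their theorem. Because the Pauli-Lubanski Casimir operator is a non-zero constant, the probability that a smooth state has energy below $\eps$ decreases faster than every power of $\eps$. For a localized state this forces an analytic function, the spatial Fourier transform of the commutator function, to vanish to infinite order at the origin.

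The argument is the same for bosons and fermions and in all space dimensions $s\geq2$. For irreducible representations it uses no modular theory, and the Bisognano-Wichmann property can be dropped from the hypotheses. With that property and one more lemma, we obtain the theorem for arbitrary positive energy representations.
\end{abstract}

\section{Introduction}

A massless particle can have arbitrarily small energy. If its state is localized in a bounded region, small energies must in fact occur with an appreciable probability, since the Fourier transform of a compactly supported function cannot be flat at the origin. We shall see that smooth states of an infinite spin particle fail this test, for an algebraic reason.
\smallskip

\noindent
{\it Infinite spin and localization.}
Among the irreducible, positive energy representations of the Poincar\'e group found by Wigner \cite{W}, the massless ones carry a parameter $\kappa\geq0$, the radius of the spectrum of the translations in the little group. One speaks of infinite spin if $\kappa>0$. Yngvason \cite{Y} showed that local covariant fields cannot create such particles from the vacuum. Brunetti, Guido and Longo \cite{BGL} attached to a representation, without using fields, a real subspace $H(W)$ of states localized in each wedge $W$. They proved that the states localized in a spacelike cone are total, also for infinite spin. Corresponding string-localized fields were found by Mund, Schroer and Yngvason \cite{MSY}.

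The case of bounded regions was settled by Longo, Morinelli and Rehren \cite[Thm.~6.1]{LMR}: in an irreducible infinite spin representation one has
\[
\bigcap_{W\supset O}H(W)=\{0\}
\]
for each double cone $O$. Their Theorem 8.5 extends this to all space dimensions $s\geq 2$ and to reducible representations. We prove both theorems below. A related result, within an ansatz for the observables, is due to K\"ohler \cite{K}.
\smallskip

\noindent
{\it The proof by dilations.}
The only earlier proof known to us is that of \cite{LMR}. There, a non-zero double cone subspace is first shown to become cyclic when the double cone is enlarged. The Huygens principle, or for even $s$ a substitute involving the Hilbert transform, then makes the subspace of the forward light cone standard. By Borchers' theorem \cite{B} its modular group implements the dilations, and an analysis of induced representations shows that this is impossible if $\kappa>0$. The reducible case uses in addition the PCT theorem of \cite{GL} and a disintegration of the net.
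\smallskip

\noindent
{\it The present argument.}
None of these steps is needed. The Pauli-Lubanski Casimir operator $Q$ equals $\kappa^2$, and each of its terms contains a momentum operator as a factor. So a smooth vector $\xi=\kappa^{-2n}Q^n\xi$ is divisible by $n$ momenta, for every $n$ (Lemma \ref{soft}). A non-zero localized massless vector cannot be that small at low energy (Lemma \ref{flat}). Since localized vectors can be smoothed, the theorem follows.

The idea of confronting infinite spin with the analyticity of a local two-point function goes back to \cite{Y}, and the fact that $\kappa$ sets an energy scale is also the basis of \cite{LMR}. Our tools are classical: the value of $Q$ \cite{BaW} and G\aa rding's smoothing \cite{G}. What we have not found in the literature is the use of the powers of $Q$ to obtain a low energy estimate that contradicts locality.
\smallskip

\noindent
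{\it Reducible representations and field theory.}
The irreducible case is complete with Sect.~\ref{main}, and uses only covariance and twisted locality of the net. In Sect.~\ref{red} the Bisognano-Wichmann property allows us to cut a localized vector by spectral projections of the Casimir operators. The same two lemmas then show that localized vectors are orthogonal to the infinite spin part of any representation. The consequence for nets of von Neumann algebras is recorded in Sect.~\ref{qft}.

\section{Nets of real subspaces}

We work on the Minkowski space $\RR^{s+1}$, $s\geq2$, with metric $g={\rm diag}(1,-1,\dots,-1)$. Let $\tPoi=\RR^{s+1}\rtimes\tLor$ be the double cover of the proper orthochronous Poincar\'e group. Throughout, $U$ is a continuous unitary representation of $\tPoi$ on a separable Hilbert space $\H$, whose scalar product is linear in the second entry. We assume positivity of the energy: the spectral measure $E$ of the translations $U(x)=e^{ix^\mu P_\mu}$ is carried by $\{p_0\geq|\bp|\}$. With $\Gamma=\Gamma^*$ the image of the rotation by $2\pi$, the twist $Z\equiv(1+i\Gamma)/(1+i)$ is a unitary commuting with $U$.

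A closed real subspace $H\subset\H$ is \emph{cyclic} if its complex span is dense, and \emph{standard} if also $H\cap iH=\{0\}$. In the latter case the map $\xi+i\eta\mapsto\xi-i\eta$ on $H+iH$ is closed. Writing its polar decomposition as $J\Delta^{1/2}$, with $J$ an anti-unitary involution, we have
\begin{equation}\label{tomita}
H=\{\xi\in{\rm Dom}\,\Delta^{1/2}:\ \Delta^{1/2}\xi=J\xi\}\ .
\end{equation}

Wedges are the Poincar\'e transforms of $\{x^s>|x^0|\}$. We denote by $W'$ the wedge opposite to $W$, and by $\Lambda_W$ the boosts of $W$. The hypotheses of \cite{LMR} on a family of closed real subspaces $H(W)\subset\H$ are:
\begin{enumerate}\itemsep0mm
\item {\it Isotony}: $H(W)$ increases with $W$.
\item {\it Covariance}: $U(a)H(W)=H(aW)$ for $a\in\tPoi$.
\item {\it Cyclicity}: each $H(W)$ is cyclic.
\item {\it Bisognano-Wichmann property} \cite{BiW}: $\Delta_{H(W)}^{it}=U(\Lambda_W(-2\pi t))$.
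\item {\it Twisted locality}: $\Im\langle\xi,Z\eta\rangle=0$ for $\xi\in H(W)$, $\eta\in H(W')$.
\end{enumerate}
Property 4 makes sense because 3 and 5 imply that $H(W)$ is standard. Until the end of Sect.~\ref{main} we assume only 2 and 5. For a double cone $O$ put
\[
H(O)\equiv\bigcap_{W\supset O}H(W)\ .
\]
These subspaces are covariant and increase with $O$. We need two elementary facts about a vector $\xi\in H(O)$.
\smallskip

\noindent
{\it Support of the commutator function.} If $O\subset\{|y^0|+|\mathbf y|<r\}$, then
\begin{equation}\label{supp}
\Im\langle\xi,ZU(t,\bx)\xi\rangle=0\qquad\text{for }|\bx|\geq|t|+2r\ .
\end{equation}
Indeed, with $\mathbf e=\bx/|\bx|$, the wedge $W=\{y: r-\mathbf e\cdot\mathbf y>|y^0|\}$ contains $O$, while $W'$ contains $O+(t,\bx)$.
\smallskip

\noindent
{\it Smoothing.} Let $\H^\infty$ be the space of smooth vectors, those $\eta$ for which $a\mapsto U(a)\eta$ is $C^\infty$. It is stable under $U$, under the generators of $U$, and under all bounded operators commuting with $U$. For a real function $f\in C_c^\infty(\tPoi)$, the vector
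\[
U(f)\xi\equiv\int f(a)\,U(a)\xi\,da
\]
is smooth \cite{G}. It lies in $H(\widetilde O)$ for any double cone $\widetilde O\supset({\rm supp}f)\,O$, and it tends to $\xi$ when $f$ runs through an approximate identity. Thus \emph{$\xi$ is a limit of smooth vectors localized in double cones}.

\section{The Pauli-Lubanski operator}

The material of this section is standard; see \cite{BaW} for $s=3$ and \cite[Sect.~2]{BS} for other dimensions. Let $M_{\mu\nu}=-M_{\nu\mu}$ be the Lorentz generators of $U$, and define on $\H^\infty$
\[
w_{\lambda\mu\nu}\equiv P_\lambda M_{\mu\nu}+P_\mu M_{\nu\lambda}+P_\nu M_{\lambda\mu}\ ,\qquad
Q\equiv\sum_{\lambda<\mu<\nu}w_{\lambda\mu\nu}w^{\lambda\mu\nu}\ .
\]
The $w_{\lambda\mu\nu}$ are symmetric operators and form a totally antisymmetric Lorentz tensor. They commute with each $P_\rho$, because $[M_{\mu\nu},P_\rho]$ is a fixed multiple of $g_{\nu\rho}P_\mu-g_{\mu\rho}P_\nu$ and the six resulting terms cancel. Hence $Q$ is symmetric and comes from the centre of the enveloping algebra; in particular it commutes with $U$. By its definition,
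\begin{equation}\label{factor}
Q=\sum_\lambda P_\lambda A^\lambda\ ,\qquad\text{where}\quad A^\lambda\equiv\sum_{\mu<\nu}M_{\mu\nu}w^{\lambda\mu\nu}\ \text{ preserves }\H^\infty\ .
\end{equation}

An irreducible massless representation $U$ with non-trivial translations is induced from an irreducible representation $V$ of the stabilizer $\Stab_q\subset\tLor$ of $q=(1,0,\dots,0,1)$. This group has the generators $M_{jk}$ and $N_j\equiv M_{j0}+M_{js}$, where $0<j,k<s$. Writing $V(\cdot)$ also for the generators in the representation $V$, one has $\sum_jV(N_j)^2=\kappa^2$ for some $\kappa\geq0$. By definition, $U$ has \emph{infinite spin} if $\kappa>0$. We include the computation of $Q$, so as to cover every $s\geq2$.

\begin{proposition}\label{value}
In such a representation, $Q=\kappa^2$ on $\H^\infty$.
\end{proposition}
\begin{proof}
$U$ acts on functions $\psi$ on $\tLor$ with $\psi(hL)=V(h)\psi(L)$, $h\in\Stab_q$. Lorentz transformations act by right translation, and $(U(x)\psi)(L)=e^{iq\cdot Lx}\psi(L)$. The smooth $\psi$ with compact support modulo $\Stab_q$ form a dense subspace of $\H$, contained in $\H^\infty$ and stable under $U$ and its generators. On it, the evaluation $\psi\mapsto\psi(1)$ carries $P_0,P_j,P_s$ to $1,0,-1$ and intertwines $U|_{\Stab_q}$ with $V$. For $0<j,k,l<s$ it therefore carries
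\[
w_{0js},\quad w_{0jk},\quad w_{jks},\quad w_{jkl}\qquad\text{to}\qquad V(N_j),\quad V(M_{jk}),\quad -V(M_{jk}),\quad 0\ .
\]
The squares of these components enter $Q$ with the signs $+,+,-,-$, so $(Q\psi)(1)=\kappa^2\psi(1)$. Replacing $\psi$ by $U(L)\psi$ gives $Q\psi=\kappa^2\psi$. As $Q$ is symmetric, this extends from the dense subspace to $\H^\infty$.
\end{proof}

\section{The Pauli-Lubanski operator suppresses low energies}

Let $E_\eps\equiv E(\{p_0\leq\eps\})$. All estimates refer to the limit $\eps\to0^+$.

\begin{lemma}\label{soft}
For every $\eta\in\H^\infty$ and every integer $n\geq0$, we have $\|E_\eps Q^n\eta\|=O(\eps^n)$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. On the range of $E_\eps$ each $P_\lambda$ has norm at most $\eps$. Since $Q$ commutes with $P_\lambda$, formula \eqref{factor} gives
\[
\|E_\eps Q^{n+1}\eta\|=\Big\|\sum_\lambda P_\lambda E_\eps Q^nA^\lambda\eta\Big\|\leq\eps\sum_\lambda\|E_\eps Q^nA^\lambda\eta\|\ .
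\]
The vectors $A^\lambda\eta$ are smooth, and we conclude by induction.
\end{proof}

\section{Localized massless states need low energies}

We call a vector \emph{massless} if its spectral measure is carried by the cone $\{p_0=|\bp|\}$.

\begin{lemma}\label{flat}
Let $\xi\in H(O)$ be massless. If $\|E_\eps\xi\|=O(\eps^n)$ for every $n$, then $\xi=0$.
\end{lemma}
\begin{proof}
Consider the complex measures on $\RR^{s+1}$ given by
\[
m(B)\equiv\langle\xi,ZE(B)\xi\rangle\ ,\qquad \sigma(B)\equiv\frac1{2i}\Big(m(B)-\overline{m(-B)}\Big)\ .
\]
Then $|m|(B)\leq\|E(B)\xi\|^2$, and $\Im\langle\xi,ZU(x)\xi\rangle=\int e^{ip\cdot x}d\sigma(p)$.

Fix $t\in\RR$, and let $\sigma_t$ be the image of $e^{ip_0t}d\sigma(p)$ under $p\mapsto\bp$. By \eqref{supp}, the Fourier transform of $\sigma_t$ is a continuous function with compact support. So $\sigma_t$ has a real analytic density $\rho_t$ on $\RR^s$. Since $\xi$ is massless,
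\[
\int_{|\bp|\leq\eps}|\rho_t(\bp)|\,d\bp\ \leq\ |m|(\{|\bp|\leq\eps\})\ \leq\ \|E_\eps\xi\|^2\ .
\]
If the Taylor series of $\rho_t$ at $0$ had a first non-zero homogeneous term, of degree $k$, the left side would be asymptotic to $c\,\eps^{s+k}$ with $c>0$, against the hypothesis. Thus $\rho_t=0$. As $t$ is arbitrary, the Fourier transform of $\sigma$ vanishes, and $\sigma=0$.

The hypothesis also gives $E(\{0\})\xi=0$. So $m$ is carried by $\{p_0>0\}$, where it coincides with $2i\sigma$. Hence $m=0$, and
\[
\|\xi\|^2+i\langle\xi,\Gamma\xi\rangle=(1+i)\,m(\RR^{s+1})=0\ .
\]
Taking the real part, we get $\xi=0$.
\end{proof}

\section{Double cones carry no infinite spin states}\label{main}

We arrive at \cite[Thm.~6.1]{LMR}, in every dimension and without properties 1, 3 and 4.

\begin{theorem}\label{irr}
Let $U$ be an irreducible infinite spin representation of $\tPoi$, $s\geq2$, and let $W\mapsto H(W)$ be a covariant, twisted-local family of closed real subspaces. Then $H(O)=\{0\}$ for all double cones $O$.
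\end{theorem}
\begin{proof}
By smoothing, it is enough to show that a smooth vector $\xi$ localized in a double cone is zero. By Proposition \ref{value}, $\xi=\kappa^{-2n}Q^n\xi$ for all $n$. Lemma \ref{soft} gives $\|E_\eps\xi\|=O(\eps^n)$ for all $n$, and Lemma \ref{flat} gives $\xi=0$.
\end{proof}

\section{Extension to reducible representations}\label{red}

Now $U$ is an arbitrary positive energy representation, and the net has properties 1--5.

\subsection{Casimir projections preserve localization}

We use Segal's theorem \cite{Se,NS}: in a unitary representation of a connected Lie group, a symmetric central element of the enveloping algebra is essentially selfadjoint on the smooth vectors. It applies to $P^2\equiv P_\mu P^\mu$ and to $Q$, and we keep these symbols for the closures. They commute with $U$ and with every unitary commuting with $U$. So their spectral projections lie in the centre of the von Neumann algebra $U(\tPoi)''$.

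\begin{lemma}\label{cut}
Let $X$ be $P^2$ or $Q$. Every spectral projection of $X^2$ maps $H(O)$ into itself.
\end{lemma}
\begin{proof}
Fix $\xi\in H(O)$ and a wedge $W\supset O$, and let $J,\Delta$ belong to $H(W)$. By property 4, a bounded operator $T$ commuting with $U$ commutes with $\Delta$. For $\zeta\in H(W)$ we then have $\Delta^{1/2}T\zeta=TJ\zeta$, so that by \eqref{tomita}
\begin{equation}\label{crit}
T\zeta\in H(W)\quad\Longleftrightarrow\quad JTJ\zeta=T\zeta\ .
\end{equation}

Put $R\equiv(1+X^2)^{-1}$ and $D\equiv\{U(f)\xi: f\in C_c^\infty(\tPoi)\text{ real}\}$. The set $D$ is stable under $U$. It is also stable under $X$, because $X$ is a real polynomial in the operators $iP_\mu$, $iM_{\mu\nu}$, which act on $f$ as real vector fields.

Let $\eta\in D$ and $\zeta\equiv(1+X^2)\eta\in D$. Both vectors are localized in a double cone. For $x$ in a non-empty open set, the translate of this double cone by $x$ lies in $W$, and then $U(x)\zeta$ and $RU(x)\zeta=U(x)\eta$ belong to $H(W)$. For these $x$, \eqref{crit} gives
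\[
(JRJ-R)\,U(x)\zeta=0\ .
\]
We now argue as in the Reeh-Schlieder theorem. By positivity of the energy, the left side is the continuous boundary value of a function holomorphic in the forward tube. Vanishing on an open set, it vanishes identically \cite[Thm.~2-17]{SW}, in particular at $x=0$.

So $JRJ=R$ on the closed complex span $\K$ of $(1+X^2)D$. This subspace is invariant under $U$, hence under $R\in U(\tPoi)''$. It therefore contains $D$, and so $\xi$. The bounded selfadjoint operators $JRJ$ and $R$ thus agree on an invariant subspace containing $\xi$, whence $JTJ\xi=T\xi$ for each spectral projection $T$ of $R$. These are the spectral projections of $X^2$. By \eqref{crit}, $T\xi\in H(W)$, and $W\supset O$ was arbitrary.
\end{proof}

\subsection{The general theorem}

Let $\Pi$ be the joint spectral projection for $\{P^2=0,\ Q\neq0\}$. In a direct integral decomposition of $U$ into irreducibles, $P^2$ and $Q$ act fibrewise as the Casimir operators of the fibres, as one checks on the vectors $U(f)\xi$. On a fibre with trivial translations $Q=0$ by \eqref{factor}, and on the other fibres with $P^2=0$ Proposition \ref{value} applies. Hence $\Pi$ is the projection onto the infinite spin fibres. We say that $U$ \emph{contains no infinite spin} if these fibres form a null set, that is, if $\Pi=0$.

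\begin{theorem}\label{gen}
Let $U$ be a positive energy representation of $\tPoi$, $s\geq2$, and $H$ a net with properties 1--5. Then $\Pi H(O)=\{0\}$ for all double cones $O$.
\end{theorem}
\begin{proof}
Again it suffices to consider a smooth $\xi\in H(O)$. For $\delta>0$, let $\Pi_\delta$ be the spectral projection for $\{P^2=0,\ |Q|\geq\delta\}$. The vector $\Pi_\delta\xi$ is massless, and it lies in $H(O)$ by Lemma \ref{cut}, applied to $P^2$ and to $Q$. For every $n$ it equals $Q^n\eta_n$, where $\eta_n\equiv Q^{-n}\Pi_\delta\xi$ is smooth because $Q^{-n}\Pi_\delta$ is bounded and commutes with $U$. Lemmas \ref{soft} and \ref{flat} give $\Pi_\delta\xi=0$. Now let $\delta\to0$.
\end{proof}

This contains the three assertions of \cite[Thm.~8.5]{LMR}.

\begin{corollary}
Under the same hypotheses, $U$ contains no infinite spin in each of the following cases:
\begin{itemize}\itemsep0mm
\item[$(a)$] some $H(O)$ is cyclic;
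\item[$(b)$] some $H(O)$ is non-zero, and $U$ is irreducible;
\item[$(c)$] some $H(O)$ is non-zero, and $U$ is the restriction of an irreducible (anti-)unitary representation $\hat U$ of the cover $\widetilde{\mathcal P}_+$ of the proper Poincar\'e group.
\end{itemize}
\end{corollary}
\begin{proof}
In case $(a)$, $\Pi$ vanishes on a total set. In the other cases $\Pi\neq1$, so irreducibility gives $\Pi=0$ once we know that $\Pi$ commutes with $U$, resp.\ $\hat U$. For $U$ this was seen above. For $\hat U$ it holds because $P^2$ and $Q$ are real polynomials in $iP_\mu$, $iM_{\mu\nu}$ that are invariant under reflections as well.
\end{proof}

\section{Quantum Field Theory: local operators}\label{qft}

The passage to von Neumann algebras is the one made in \cite[Sect.~9]{LMR}. Let $W\mapsto\F(W)$ be an isotonous, $U$-covariant net of von Neumann algebras with $Z\F(W')Z^*\subset\F(W)'$. Let $\Omega$ be a $U$-invariant vector, cyclic for each $\F(W)$, and assume that the modular group of $(\F(W),\Omega)$ is $U(\Lambda_W(-2\pi t))$. Put $\F(O)\equiv\bigcap_{W\supset O}\F(W)$.

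\begin{corollary}
We have $\Pi\,\F(O)\Omega=\{0\}$. In particular, if $\Omega$ is cyclic for some $\F(O)$, then $U$ contains no infinite spin.
\end{corollary}
\begin{proof}
The subspaces $H(W)\equiv\overline{\{A\Omega: A=A^*\in\F(W)\}}$ inherit properties 1--5, and $\F(O)\Omega\subset H(O)+iH(O)$. Apply Theorem \ref{gen}.
\end{proof}

The applications to free fields and to superselection sectors in \cite[Sect.~9]{LMR} are deduced there from the theorems proved above, and we leave those deductions as they are.

\section{Final comments}

\subsection{When the Bisognano-Wichmann property is needed}

Property 4 entered only through Lemma \ref{cut}. If $U$ is massless and $Q\geq\delta>0$, then $\Pi_\delta=1$ and that lemma is superfluous. So covariance and twisted locality alone give $H(O)=\{0\}$ for any direct integral of infinite spin representations whose radii are bounded away from zero, whatever the multiplicities.

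Some restriction of this kind is necessary. The counter-example in \cite[Sect.~7]{LMR} is a local net, cyclic on double cones and covariant under a multiple of $\int_{\RR_+}^\oplus U_\kappa\,d\kappa$, where $U_\kappa$ has radius $\kappa$. We see that in any such example with purely infinite spin, the radii have to accumulate at zero.

\subsection{Where the hypotheses on the spin and the region enter}

For finite helicity $Q=0$, and Lemma \ref{soft} says nothing. For a state localized in a spacelike cone, locality no longer gives the compact support in \eqref{supp}, so the analyticity used in Lemma \ref{flat} is lost. This agrees with the existence of local free fields in the first case, and with the constructions of \cite{BGL,MSY} in the second.

\end{document}
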